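\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{lmodern}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\p}{\mathbb{P}}
\newcommand{\e}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}

\begin{document}

\title[Berry--Esseen and Cram\'er theorems for a BPRE]
{A short proof of the Berry--Esseen bound and of Cram\'er's expansion for a supercritical branching process in a random environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Grama, Liu and Miqueu obtained a Berry--Esseen bound and a Cram\'er large deviation expansion for $\log Z_n$, where $(Z_n)$ is a supercritical branching process in a random environment. We deduce both results from one inequality, which compares the distribution functions of $\log Z_n$ and of the associated random walk and is proved by a telescoping sum. The only results quoted in the proof are the classical Berry--Esseen theorem and the von Bahr--Esseen inequality.
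\end{abstract}

\maketitle

\section{Introduction and main results}

In a branching process in a random environment (BPRE), a new offspring law is drawn at random for each generation. The model goes back to Smith and Wilkinson \cite{SW} and to Athreya and Karlin \cite{AK}. In the supercritical regime, the logarithm of the population size behaves much like a random walk. Its central limit theorem and large deviation principles are studied in \cite{BB,HL}, and sharp large deviation asymptotics in \cite{Koz,Shk,BDy,GMPV}. Grama, Liu and Miqueu \cite{GLM} found the rate in the central limit theorem and the expansion of Cram\'er's type. The purpose of this note is to give a short proof of these two theorems.

We first fix the notation. The environment $\xi=(\xi_0,\xi_1,\dots)$ is an i.i.d.\ sequence, and $\xi_n$ determines a law $\{p_i(\xi_n):i\geq0\}$ with mean $m_n$. Given $\xi$, the variables $N_{n,i}$ ($n\geq0$, $i\geq1$) are independent, and $N_{n,i}$ has the law determined by $\xi_n$. The population sizes are
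\[
Z_0=1,\qquad Z_{n+1}=\sum_{i=1}^{Z_n}N_{n,i}.
\]
We write $\p$ and $\e$ for the annealed probability and expectation. Under $\p$, the family $(\xi_n,N_{n,1},N_{n,2},\dots)$ is independent of $(Z_0,\dots,Z_n)$, and its law does not depend on $n$. The associated random walk is
\[
S_0=0,\qquad S_n=X_1+\dots+X_n,\qquad X_i=\log m_{i-1}.
\]
Put $X=X_1$, $\mu=\e X$ and $\sigma^2=\e(X-\mu)^2$. As in \cite{GLM}, we always suppose that
\begin{equation}\label{standing}
p_0(\xi_0)=0\ \text{ a.s.}\qquad\text{and}\qquad 0<\sigma^2<\infty .
\end{equation}
Thus $Z_{n+1}\geq Z_n\geq1$, $X\geq0$, $\mu>0$ and $\p(Z_1=1)<1$. The letter $C$ denotes positive constants that depend only on the law of the process and on the exponents in the conditions below. The same applies to the constants implied by $O(\cdot)$.

The Berry--Esseen bound requires two moment conditions.

\medskip\noindent\textbf{A1.} $\e X^3<\infty$.

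\smallskip\noindent\textbf{A2.} $\e(Z_1/m_0)^p<\infty$ for some $p>1$.

\begin{theorem}\label{thmBE}
Assume \textbf{A1} and \textbf{A2}, and let $\Phi$ be the standard normal distribution function. Then, for all $n\geq1$,
\[
\sup_{x\in\mathbb R}\left|\p\left(\frac{\log Z_n-n\mu}{\sigma\sqrt n}\leq x\right)-\Phi(x)\right|\leq\frac{C}{\sqrt n}.
\]
\end{theorem}

This contains Theorem 1.1 of \cite{GLM}, where $\e X^{3+\varepsilon}<\infty$ is assumed. We follow the statements and numbering of the February 2016 preprint. The form of the bound given in the journal version is covered by Remark \ref{remalpha}.

For large deviations, \textbf{A1} is strengthened to Cram\'er's condition.

\medskip\noindent\textbf{A3.} $\e m_0^{\lambda_0}<\infty$ for some $\lambda_0>0$.

\medskip
Let $L(\lambda)=\e e^{\lambda X}$ and $\psi=\log L$. Under \textbf{A3}, $\psi$ is analytic near $0$, with $\psi'(0)=\mu$ and $\psi''(0)=\sigma^2$. For small $|t|$, the equation
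\begin{equation}\label{saddle}
\psi'(\lambda)=\mu+\sigma t
\end{equation}
therefore has an analytic solution $\lambda=\lambda(t)=t/\sigma+O(t^2)$. Cram\'er's series $\mathscr L(t)=\psi'''(0)/(6\sigma^3)+\cdots$ is defined, as in \cite[Chapter VIII]{Pet}, by
\begin{equation}\label{series}
t^3\mathscr L(t)=\frac{t^2}{2}+\psi(\lambda)-\lambda\psi'(\lambda),\qquad\lambda=\lambda(t).
\end{equation}

\begin{theorem}\label{thmCr}
Assume \textbf{A2} and \textbf{A3}. There is $c>0$ such that, uniformly in $n\geq1$ and $0\leq x\leq c\sqrt n$,
\begin{align*}
\frac{\p\left(\frac{\log Z_n-n\mu}{\sigma\sqrt n}>x\right)}{1-\Phi(x)}
&=\exp\left\{\frac{x^3}{\sqrt n}\mathscr L\Big(\frac{x}{\sqrt n}\Big)\right\}
\left[1+O\Big(\frac{1+x}{\sqrt n}\Big)\right],\\
\frac{\p\left(\frac{\log Z_n-n\mu}{\sigma\sqrt n}<-x\right)}{\Phi(-x)}
&=\exp\left\{-\frac{x^3}{\sqrt n}\mathscr L\Big(-\frac{x}{\sqrt n}\Big)\right\}
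\left[1+O\Big(\frac{1+x}{\sqrt n}\Big)\right].
\end{align*}
\end{theorem}

This contains Theorem 1.3 of \cite{GLM}, which is stated for $x=o(\sqrt n)$ under the condition $\e(Z_1^p/m_0)<\infty$. That condition implies \textbf{A2} because $m_0\geq1$.

Both theorems come from the following comparison.

\begin{theorem}\label{thmcomp}
Assume \textbf{A1} and \textbf{A2}. Then, for all $n\geq1$ and $y\in\mathbb R$, the inequality
\begin{equation}\label{comp}
\big|\p(\log Z_n\leq y)-\p(S_n\leq y)\big|\leq\frac{C}{\sqrt n}\,L(\lambda)^ne^{-\lambda y}
\end{equation}
holds with $\lambda=0$. If \textbf{A3} is satisfied, there is $\eta>0$ such that \eqref{comp} holds uniformly in $|\lambda|\leq\eta$.
\end{theorem}

The right-hand side of \eqref{comp} is Chernoff's bound for the walk, divided by $\sqrt n$. The choice $\lambda=0$ gives Theorem \ref{thmBE}, and the optimal choice of $\lambda$ gives both halves of Theorem \ref{thmCr}.

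Let us compare this with earlier proofs. In \cite{GLM} one writes $\log Z_n=S_n+\log W_n$ and studies the limit $W$ of the martingale $W_n$. That proof uses logarithmic and harmonic moments of $W$, the rate of convergence of $\log W_n$, and estimates on the joint law of $(S_n,\log Z_n)$. These are obtained first under $\p$ and then uniformly over a family of tilted environments, and the Berry--Esseen bound also uses Stein's method. None of these steps is needed here. Fan, Hu and Liu \cite{FHL} have a more direct argument that does not assume \textbf{A2}. It still relies on the harmonic moments of $W$, loses a factor $\log n$ for small $x$, and does not give Cram\'er's series.

The work closest to ours is that of Buraczewski and Damek \cite{BDa}. They also avoid $W$, and compare the characteristic functions of $\log Z_n$ and $S_n$ one generation at a time. This leads to Edgeworth expansions when $X$ is non-lattice and has more moments. They do not treat Cram\'er's expansion. We apply the same telescoping, which is a case of Lindeberg's replacement method \cite{Lin}, directly to distribution functions. The new point is that smoothing on the fixed scale $1$ is enough, and that each term of the sum then carries the factor $L(\lambda)^ne^{-\lambda y}/\sqrt n$.

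The other ingredients are known. The idea of following the population up to some generation, and only the environment afterwards, appears in \cite{Koz,GLM,BDy}. In the proof of Lemma \ref{lemgen}, the first step is adapted from \cite{GLM} and the case $\eta=0$ from \cite{BDa}. A related one-generation estimate is in \cite{BDy}. The computation for the walk in Section \ref{secCr} is Cram\'er's classical one, see \cite{Pet}. All of these are proved below.

Section \ref{secBE} contains the proofs of Theorems \ref{thmcomp} and \ref{thmBE}, and Section \ref{secCr} that of Theorem \ref{thmCr}. Section \ref{secW}, which is not part of the proofs, explains why we leave aside the auxiliary theorem of \cite{GLM} on harmonic moments.

\section{The comparison inequality and the Berry--Esseen bound}\label{secBE}

In this section we assume \textbf{A1} and \textbf{A2}, with $p\leq2$ without loss of generality. Set
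\[
q=\frac{p}{p-1},\qquad s=\frac{p-1}{2},\qquad\rho=\e Z_1^{-s}\in(0,1).
\]
If \textbf{A3} holds, let $\eta=\min\{s/p,\ \lambda_0/q,\ |\log\rho|/(4\mu)\}$, which is at most $\min\{1,\lambda_0/2\}$. Otherwise let $\eta=0$. From now on $|\lambda|\leq\eta$, so that Jensen's inequality gives
\begin{equation}\label{Llower}
L(\lambda)\geq e^{\lambda\mu}\geq\rho^{1/4}.
\end{equation}

\subsection{Auxiliary results}

We quote two facts about i.i.d.\ centered variables $\zeta_1,\zeta_2,\dots$. The von Bahr--Esseen inequality \cite{vBE} states that, for $1\leq p\leq2$,
\[
\e|\zeta_1+\dots+\zeta_j|^p\leq2j\,\e|\zeta_1|^p.
\]
The Berry--Esseen theorem \cite[Chapter V]{Pet} states that, if $\e\zeta_1^2=1$, then with an absolute constant $A$,
\[
\sup_x\big|\p(\zeta_1+\dots+\zeta_j\leq x\sqrt j)-\Phi(x)\big|\leq A\,\e|\zeta_1|^3/\sqrt j .
\]

We change the measure for the random walk only. Let $\p_\lambda$ be a probability under which the $X_i$ are i.i.d.\ with law $e^{\lambda u}\p(X\in du)/L(\lambda)$. For every Borel set $B$,
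\begin{equation}\label{tilt}
\p(S_j\in B)=L(\lambda)^j\,\e_\lambda\big[e^{-\lambda S_j}\ind(S_j\in B)\big].
\end{equation}
The mean $\mu_\lambda$, the variance $\sigma_\lambda^2>0$ and the third moment of $X$ under $\p_\lambda$ are finite and continuous on $[-\eta,\eta]$. Hence, for $j\geq1$ and either sign, the Berry--Esseen theorem gives, uniformly in $\lambda$,
\begin{equation}\label{BEwalk}
\sup_x\left|\p_\lambda\left(\pm\frac{S_j-j\mu_\lambda}{\sigma_\lambda\sqrt j}\leq x\right)-\Phi(x)\right|\leq\frac{C}{\sqrt j}.
\end{equation}

The first lemma bounds the probability that the walk lies in a unit interval.

\begin{lemma}\label{lemwalk}
For all $j\geq0$, $v\in\mathbb R$ and $|\lambda|\leq\eta$,
\[
f_j(v):=\p(v-1<S_j\leq v)\leq\frac{C}{\sqrt{j+1}}\,L(\lambda)^je^{-\lambda v}.
\]
\end{lemma}

\begin{proof}
By \eqref{tilt}, $f_j(v)\leq e^{\eta}L(\lambda)^je^{-\lambda v}\,\p_\lambda(v-1<S_j\leq v)$. For $j=0$ we bound the last probability by $1$. For $j\geq1$ it is at most $C/\sqrt j$, by \eqref{BEwalk} and $\Phi'\leq1$.
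\end{proof}

The second lemma measures the error made when $Z_{k+1}$ is replaced by $m_kZ_k$. It is the only estimate that involves branching.

\begin{lemma}\label{lemgen}
For all $k\geq0$ and $|\lambda|\leq\eta$,
\[
d_k(\lambda):=\e\left|\int_{\log(m_kZ_k)}^{\log Z_{k+1}}e^{\lambda u}\,du\right|\leq C\rho^{k/2}.
\]
\end{lemma}

\begin{proof}
By convexity, $(Z_{k+1}/Z_k)^{-s}\leq Z_k^{-1}\sum_{i=1}^{Z_k}N_{k,i}^{-s}$, and the right-hand side has conditional mean $\rho$ given $Z_k$. By induction, $\e Z_k^{-s}\leq\rho^k$. Now put
\[
R_k=\frac{Z_{k+1}}{m_kZ_k}=1+\frac1{Z_k}\sum_{i=1}^{Z_k}\Big(\frac{N_{k,i}}{m_k}-1\Big).
\]
Given $(\xi_k,Z_k)$, the summands are i.i.d.\ and centered. We apply the von Bahr--Esseen inequality and then average over $\xi_k$, to get
\[
\e\big[|R_k-1|^p\,\big|\,Z_k\big]\leq2Z_k^{1-p}\,\e|Z_1/m_0-1|^p .
\]
Since $1-p=-2s$, it follows from \textbf{A2} that
\begin{equation}\label{ratio}
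\e|R_k-1|^p\leq\e\big[Z_k^s|R_k-1|^p\big]\leq C\,\e Z_k^{-s}\leq C\rho^k.
\end{equation}

Suppose first that $\eta=0$. As $Z_{k+1}\geq Z_k$, we have $R_k\geq1/m_k$, and so
\[
|\log R_k|\leq2|R_k-1|+(\log m_k)\,\ind(R_k<1/2).
\]
By \eqref{ratio} and Markov's inequality, $\p(R_k<1/2)\leq C\rho^k$. Using \eqref{ratio} for the first term and the Cauchy--Schwarz inequality for the second, we obtain
\[
d_k(0)=\e|\log R_k|\leq C\rho^{k/p}+C(\e X^2)^{1/2}\rho^{k/2}\leq C\rho^{k/2}.
\]

Suppose next that $\eta>0$. Both limits of integration are non-negative, so $d_k(\lambda)\leq d_k(\eta)$. The bound $|r^\eta-1|\leq|r-1|$ for $r>0$ and H\"older's inequality give
\begin{align*}
\eta\,d_k(\eta)&=\e\big[m_k^\eta Z_k^\eta|R_k^\eta-1|\big]\\
&\leq\big(\e m_0^{\eta q}\big)^{1/q}\big(\e\big[Z_k^{\eta p}|R_k-1|^p\big]\big)^{1/p}.
\end{align*}
Since $\eta q\leq\lambda_0$ and $\eta p\leq s$, this is at most $C\rho^{k/p}\leq C\rho^{k/2}$, by \textbf{A3} and \eqref{ratio}.
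\end{proof}

\subsection{Proof of Theorem \ref{thmcomp}}

Fix $n\geq1$ and $|\lambda|\leq\eta$, and write $\varepsilon(y)=L(\lambda)^ne^{-\lambda y}/\sqrt n$. Let $U$ be uniform on $[0,1]$ and independent of everything else, and let $F_j$ be the distribution function of $S_j+U$. Then $F_j$ has density $f_j$, and $F_{j+1}(v)=\e F_j(v-X)$.

For $0\leq k\leq n$, put
\[
a_k=\e F_{n-k}(y-\log Z_k).
\]
These numbers lead from $a_0=\p(S_n+U\leq y)$ to $a_n=\p(\log Z_n+U\leq y)$. Because $m_k$ is independent of $Z_k$, we also have, for $k<n$,
\[
a_k=\e F_{n-k-1}\big(y-\log(m_kZ_k)\big).
\]
Therefore, by Lemma \ref{lemwalk},
\begin{align*}
|a_{k+1}-a_k|&\leq\e\left|\int_{\log(m_kZ_k)}^{\log Z_{k+1}}f_{n-k-1}(y-u)\,du\right|\\
&\leq\frac{C}{\sqrt{n-k}}\,L(\lambda)^{n-k-1}e^{-\lambda y}\,d_k(\lambda).
\end{align*}
We sum over $k$, using Lemma \ref{lemgen}, the bound \eqref{Llower} and the inequality $n\leq(k+1)(n-k)$. This gives, for every $y$,
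\begin{align*}
\big|\p(\log Z_n+U\leq y)-\p(S_n+U\leq y)\big|
&\leq C\varepsilon(y)\sum_{k\geq0}\sqrt{k+1}\,\rho^{k/4}\\
&\leq C\varepsilon(y).
\end{align*}

It remains to remove $U$. Since $0\leq U\leq1$ and $\varepsilon(y+1)\leq e^\eta\varepsilon(y)$,
\begin{align*}
\p(\log Z_n\leq y)&\leq\p(\log Z_n+U\leq y+1)\leq\p(S_n\leq y+1)+C\varepsilon(y),\\
\p(\log Z_n\leq y)&\geq\p(\log Z_n+U\leq y)\geq\p(S_n\leq y-1)-C\varepsilon(y).
\end{align*}
By Lemma \ref{lemwalk}, both probabilities $\p(S_n\leq y\pm1)$ are within $C\varepsilon(y)$ of $\p(S_n\leq y)$. This proves \eqref{comp}. \qed

\subsection{Proof of Theorem \ref{thmBE}}

Take $\lambda=0$ and $y=n\mu+x\sigma\sqrt n$ in \eqref{comp}, and use \eqref{BEwalk} with $\lambda=0$ and $j=n$. \qed

\begin{remark}\label{remalpha}
Suppose that \textbf{A1} is weakened to $\e X^{2+\alpha}<\infty$, with $0<\alpha\leq1$. Then \eqref{BEwalk} holds for $\lambda=0$ with the bound $Cj^{-\alpha/2}$ \cite[Chapter V]{Pet}, while the case $\eta=0$ of Lemma \ref{lemgen} uses only $\e X^2<\infty$. The same proof, with the square roots replaced by powers $\alpha/2$, gives Theorem \ref{thmBE} with the bound $Cn^{-\alpha/2}$.
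\end{remark}

\section{Proof of Cram\'er's expansion}\label{secCr}

Assume \textbf{A2} and \textbf{A3}. Then \textbf{A1} holds, $\eta>0$, $\mu_\lambda=\psi'(\lambda)$ and $\sigma_\lambda^2=\psi''(\lambda)$. The solution $\lambda=\lambda(t)$ of \eqref{saddle} has the sign of $t$ and satisfies $\lambda\sigma_\lambda=t+O(t^2)$. Choose $c>0$ so small that, for $|t|\leq c$, this estimate and \eqref{series} hold, $|\lambda|\leq\eta$ and $|\lambda|\sigma_\lambda\geq|t|/2$.

We treat the two tails together, the upper sign corresponding to the upper tail. For $0\leq x\leq c\sqrt n$, put
\begin{gather*}
t=\pm\frac{x}{\sqrt n},\qquad\lambda=\lambda(t),\qquad y=n\mu\pm x\sigma\sqrt n=n\mu_\lambda,\\
Y=\pm\frac{S_n-y}{\sigma_\lambda\sqrt n},\qquad b=|\lambda|\sigma_\lambda\sqrt n .
\end{gather*}
Then $\lambda(S_n-y)=bY$, $b\geq x/2$ and $|b-x|\leq Cx^2/\sqrt n$. Taking left limits in $y$ shows that \eqref{comp} also holds for the events $\{\log Z_n<y\}$ and $\{S_n<y\}$. So, for either sign, \eqref{comp} and \eqref{tilt} give
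\begin{multline}\label{reduce}
\p\big(\pm(\log Z_n-y)>0\big)\\
=L(\lambda)^ne^{-\lambda y}\Big(\e_\lambda\big[e^{-bY}\ind(Y>0)\big]+O(n^{-1/2})\Big).
\end{multline}

The right-hand side involves only the walk. For $z\geq0$, let
\[
M(z)=\int_0^\infty e^{-zu}\,d\Phi(u)=e^{z^2/2}\big(1-\Phi(z)\big).
\]
The function $u\mapsto e^{-bu}\ind(u>0)$ is the average, over $r\in(0,1)$, of the indicators of the intervals $\{u>0:e^{-bu}\geq r\}$. Hence, by \eqref{BEwalk}, the expectation in \eqref{reduce} equals $M(b)+O(n^{-1/2})$. Moreover $|M'(z)|\leq\int_0^\infty ue^{-zu}du=z^{-2}$, so for $x>0$,
\[
|M(b)-M(x)|\leq\frac{|b-x|}{bx}\leq\frac{C}{\sqrt n},
\]
while $b=x$ if $x=0$. Finally, restricting the integral that defines $M(x)$ to $u\leq1/(1+x)$ shows that $1/M(x)\leq C(1+x)$. Thus \eqref{reduce} becomes
\[
\p\big(\pm(\log Z_n-y)>0\big)=L(\lambda)^ne^{-\lambda y}M(x)\left[1+O\Big(\frac{1+x}{\sqrt n}\Big)\right].
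\]
Since $y=n\psi'(\lambda)$ and $x^2=nt^2$, the definition \eqref{series} gives
\[
L(\lambda)^ne^{-\lambda y}M(x)=e^{nt^3\mathscr L(t)}\big(1-\Phi(x)\big).
\]
As $nt^3=\pm x^3/\sqrt n$ and $1-\Phi(x)=\Phi(-x)$, Theorem \ref{thmCr} follows. \qed

\begin{remark}
For $n_0\geq0$, the sequence $Z'_k=Z_{n_0+k}/Z_{n_0}$ starts at $1$ and is non-decreasing, and $Z'_k$ is independent of $m_{n_0+k}$. Since $Z'_k\leq Z_{n_0+k}$, \eqref{ratio} gives $\e[(Z'_k)^s|R_{n_0+k}-1|^p]\leq C\rho^k$. No other property of the process was used after \eqref{ratio}, so our three theorems hold for $\log(Z_{n_0+n}/Z_{n_0})$, uniformly in $n_0$. Under the additional condition \textbf{A2}, this removes the factors $\log n$ from the uniform bounds of \cite{FHL}.
\end{remark}

\section{A remark on the harmonic moments of $W$}\label{secW}

Let $W=\lim W_n$, where $W_n=Z_ne^{-S_n}=R_0\cdots R_{n-1}$. Theorem 1.2 of the preprint \cite{GLM}, used there to reach Cram\'er's expansion, asserts that $\e W^{-a}<\infty$ for small $a>0$ under \eqref{standing}, \textbf{A3} and $\e[m_0^{-1}Z_1\log Z_1]<\infty$. We neither use nor reprove it. The following example, in which \textbf{A2} fails, shows that it needs a further hypothesis.

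Let $\xi_0$ take each integer value $j\geq3$ with probability proportional to $(j\log j)^{-2}$, so that $\e\xi_0<\infty$ and $\e[\xi_0\log\xi_0]=\infty$. In the environment $j$, an individual has $1+(j-1)2^j$ children with probability $2^{-j}$, and one child otherwise. Then $m_0=\xi_0$ and $\log Z_1\leq2\xi_0$, so the three hypotheses above hold.

Given $(\xi_k,Z_k)$, the variable $\log(Z_{k+1}/Z_k)$ is at most $2\xi_k$, and it is non-zero with probability at most $Z_k2^{-\xi_k}$. On the event $\{\log Z_k\leq\xi_k/2\}$, its conditional mean is therefore at most $2\xi_ke^{\xi_k/2}2^{-\xi_k}\leq4$. Thus $\e[-\log R_k\mid\xi_k,Z_k]$ is at least $\log\xi_k-4$ on this event, and it is always non-negative by Jensen's inequality. In particular $\e\log Z_k\leq k\mu$, so that $\p(\log Z_k\leq2k\mu)\geq1/2$. As $\xi_k$ and $Z_k$ are independent,
\[
-\e\log W_n\geq\frac12\sum_{k=0}^{n-1}\e\big[(\log\xi_0-4)^+\ind(\xi_0\geq4k\mu)\big]\longrightarrow\infty .
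\]
By Fatou's lemma, $\e[W\mid W_n]\leq W_n$. Jensen's inequality then gives $\e W^{-a}\geq\e W_n^{-a}\geq\exp(-a\,\e\log W_n)$ for all $n$. Hence $\e W^{-a}=\infty$ for every $a>0$.

\end{document}
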